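\documentclass[prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{Exact return probability of an impurity coupled to a weakly disordered chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the occupation of an impurity level coupled with amplitude $g$ to a one-dimensional Anderson lattice in the limit of weak disorder. The return probability is the sum of the clean bound-state term and of $1-\sqrt{\pi x}\,e^{x}\erfc\sqrt{x}$, where $x=g^2\xi/v^2$, $\xi$ is the localization length, and $v$ is the group velocity. At every fixed nonzero energy inside the band, we prove that the relative error vanishes uniformly in $g$. At the band center, we prove that a scaling function of $g^2\xi$ exists and has the same tail. We also obtain the mean occupation at finite time: it decreases at the rate $\Gamma\exp(-\Gamma t-g^2t^2/\xi)$, where $\Gamma$ is the golden-rule rate. In two dimensions, the initial drop of the return probability with $g$ grows at least linearly with the localization length. Consequences for measurements of $\xi$ are discussed.
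\end{abstract}

\maketitle

\section{Introduction}

A discrete level weakly coupled to a continuum empties at the golden-rule rate. If the continuum is made of Anderson-localized states \cite{Anderson}, the emitted particle stays nearby and the decay is incomplete. The remaining occupation is a local quantity that carries information on the localization length $\xi$.

Visuri, Berthod, and Giamarchi \cite{VBG} proposed to measure $\xi$ in this way. From exact diagonalization and a model that replaces the lattice by a box, they concluded that the return probability is approximately a function of $g^2\xi$ and roughly proportional to $1/(g^2\xi)$. Their data deviate from the box model. The true scaling function and its range of validity were left open. Incomplete decay has also been studied for emitters in disordered cavity arrays \cite{Lorenzo,Monteiro}.

Exact results exist for two neighboring problems. Kohler \emph{et al.}\ \cite{Kohler} solved the decay into random-matrix and Poisson backgrounds, where the level statistics and the Gaussian couplings are postulated. For a disordered wire without impurity, Berezinskii's method \cite{Berezinskii} and its successors give the distributions of the local density of states \cite{AP}, of the delay time \cite{CT}, and recently of the resonances of a finite sample \cite{Fyodorov}. The diffusion limit behind such results has been proved for transfer matrices over lengths of order $\xi$ \cite{KVV}. The return probability requires more, because the infinite-time limit comes before the weak-disorder limit and because all energies contribute, including the band edges.

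Here we solve the one-dimensional problem of Ref.~\cite{VBG} at weak disorder, starting from the lattice Hamiltonian and without a random-phase assumption. To our knowledge, neither the return probability nor the decay law was known for this model.

Section~\ref{sec:model} defines the model, gives an exact formula for the return probability, and states three lemmas. Section~\ref{sec:results} contains the results. Their use in experiments is discussed in Sec.~\ref{sec:discussion}, and Sec.~\ref{sec:conclusions} concludes. The lemmas are proved in the appendices.

\section{Model and methods}
\label{sec:model}

\subsection{Hamiltonian and scaling variable}

We set the hopping amplitude, the lattice spacing, and $\hbar$ to one. On the infinite chain,
\begin{equation}
H=H_0+E_d|d\rangle\langle d|+g\big(|d\rangle\langle0|+|0\rangle\langle d|\big),\qquad
(H_0\psi)_n=-\psi_{n+1}-\psi_{n-1}+V_n\psi_n .
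\end{equation}
The variables $V_n/\sigma$ are independent and have a fixed bounded density $p$ of compact support, with mean zero and variance one. The uniform distribution on $[-V,V]$ used in Ref.~\cite{VBG} has $\sigma^2=V^2/3$. We write $\E$ for the disorder average and $\mu_d$ for the spectral measure of $H$ in the state $|d\rangle$. The mean occupation and the return probability are
\begin{equation}
P(t)=\E|\langle d|e^{-iHt}|d\rangle|^2,\qquad
Q_d=\lim_{T\to\infty}\frac1T\int_0^TP(t)\,dt=\E\sum_E\mu_d(\{E\})^2,
\end{equation}
where the last equality is Wiener's theorem.

At an energy $E=-2\cos k$ with $0<k<\pi$, we define
\begin{equation}
v=2\sin k,\qquad \gamma=\frac1\xi=\frac{\sigma^2}{2v^2},\qquad x=\frac{g^2\xi}{v^2}=\frac{2g^2}{\sigma^2}.
\label{eq:scales}
\end{equation}
Thus $\xi$ is the usual weak-disorder decay length of the wave-function amplitude. We keep this definition at $E=0$, where the actual Lyapunov exponent is anomalous \cite{KW}.

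Throughout, $E_d$ lies in a fixed compact interval $\mathcal I\subset(-2,2)$. We also fix a compact interval $\mathcal I'\subset(-2,2)$ with $\mathcal I$ in its interior. The constants $c,C>0$ depend only on $p$ and on these intervals, and $\sigma$ is small.

For the clean chain, the self-energy is $g^2/\sqrt{z^2-4}$. There are two bound states $E_\pm$ outside the band, with weights $w_\pm$, and the return probability is $Q_b$ \cite{VBG}:
\begin{equation}
|E_\pm-E_d|\sqrt{E_\pm^2-4}=g^2,\qquad
w_\pm=\Big[1+\frac{g^2|E_\pm|}{(E_\pm^2-4)^{3/2}}\Big]^{-1},\qquad Q_b=w_+^2+w_-^2 .
\label{eq:bound}
\end{equation}
At small $g$, both $|E_\pm|-2$ and $w_\pm$ are of order $g^4$, and
\begin{equation}
Q_b\simeq Bg^8,\qquad B=\tfrac14\big[(2-E_d)^{-6}+(2+E_d)^{-6}\big].
\end{equation}

\subsection{Exact formula for the return probability}

Let $m(z)=\langle1|(H_+-z)^{-1}|1\rangle$, where $H_+$ is the restriction of $H_0$ to $n\geq1$. The two half chains give independent copies $m_L$ and $m_R$, and
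\begin{equation}
\langle d|(z-H)^{-1}|d\rangle=\frac1{z-E_d-g^2/\Lambda(z)},\qquad \Lambda=z-V_0+m_L+m_R .
\label{eq:G}
\end{equation}
At each fixed real $E$, the half chain almost surely has an exponentially decaying solution $\psi$, by the theorems of Furstenberg and Oseledets \cite{CL}. Since $V_1$ has a density, $\psi_0\neq0$ almost surely. Hence $m(E)=\psi_1/\psi_0$ and $m'(E)=\sum_{n\geq1}\psi_n^2/\psi_0^2$ are finite. On the real axis, a prime denotes the limit of $\im m(E+i\eta)/\eta$ as $\eta\downarrow0$, and similarly for other functions.

Put $u=g^2/(E-E_d)$. The spectral measure $\mu_0$ of $H$ at site $0$ satisfies $\mu_d(dE)=(u/g)^2\mu_0(dE)$ for $E\neq E_d$. An atom of $\mu_d$ at $E_d$ would make $E_d$ an eigenvalue of a half chain, which has probability zero.

We use the spectral averaging identity $\int dV_0\,\mu_0(dE)=dE$ \cite{SW}. It shows that $\mu_0$ is almost surely carried by energies where $m_L'$ and $m_R'$ are finite. Among these, it is carried by the solutions of $\Lambda(E)=u$. By Eq.~(\ref{eq:G}), each solution is an atom of $\mu_d$ of weight $w=u^2/(u^2+g^2\Lambda')$. Applying spectral averaging to $\int w\,d\mu_d$ and changing variable from $E$ to $u$ gives
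\begin{equation}
Q_d=\int_{-\infty}^\infty du\;\mathcal W\Big(E_d+\frac{g^2}u,\,u,\,x\Big),\qquad
\mathcal W(E,u,x)=\E\Big[\delta\big(\Lambda(E)-u\big)\frac{u^2}{u^2+xv^2\gamma\Lambda'(E)}\Big].
\label{eq:exact}
\end{equation}
The delta function stands for the density of $V_0$ evaluated at $E+m_L+m_R-u$. Restricting the integral gives the contribution of any range of eigenvalues.

\subsection{Weak-disorder limit}

We magnify the half-chain Green's function around $E$ by setting
\begin{equation}
\Phi_\sigma(\zeta)=\frac{m(E+2v\gamma\zeta)-\cos k}{\sin k}.
\end{equation}
To describe its limit, let $(y_n,c_n)$ be a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $\pi^{-1}dy\,c^{-1}e^{-c}dc$. Define
\begin{equation}
\Phi(\zeta)=\lim_{R\to\infty}\sum_{|y_n|<R}\frac{c_n}{y_n-\zeta},
\end{equation}
the Stieltjes transform of a gamma process. The limit exists because the centered sums form a martingale bounded in $L^2$. For $U(y)=\sum_ja_j/(y-\zeta_j)$ with $\re U\geq0$ on the real axis, Campbell's formula gives
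\begin{equation}
\E\,e^{-\sum_ja_j\Phi(\zeta_j)}=\exp\Big[-\frac1\pi\int\ln\big(1+U(y)\big)\,dy\Big].
\label{eq:campbell}
\end{equation}
Such integrals are taken symmetrically at infinity. The law of $\Phi$ is invariant under real translations of $\zeta$. At a single point, factorizing the numerator of $1+U$ yields
\begin{equation}
\E\exp\Big[-s\frac{\im\Phi(i\eta)}\eta+ia\re\Phi(i\eta)\Big]
=\exp\Big[2\eta-2\sqrt{\eta^2+s+a^2/4}\,\Big].
\label{eq:onepoint}
\end{equation}
For $a=0$, this has the form known for the local density of states \cite{AP} and, as $\eta\to0$, is related to the delay-time law of Ref.~\cite{CT}.

We need three lemmas. The second involves the function
\begin{equation}
F(x)=\int_{-\infty}^\infty\frac{dn}{\sqrt\pi}\,\frac{n^2e^{-n^2}}{n^2+x}=1-\sqrt{\pi x}\,e^x\erfc\sqrt x ,
\label{eq:F}
\end{equation}
which behaves as $1-\sqrt{\pi x}$ at small $x$ and as $1/(2x)$ at large $x$.

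\begin{lemma}[Complex energies]\label{lem:complex}
Let $\sigma\to0$, with $E\to E_*$ in $\mathcal I'$ and $E/\sigma^2\to\varepsilon\in[-\infty,\infty]$. Then $\Phi_\sigma$ converges in law, locally uniformly in $\im\zeta>0$. The limiting law depends only on $\varepsilon$. For $\varepsilon=\pm\infty$ it is the law of $\Phi$, which is also the law of $-1/\Phi$.
\end{lemma}

\begin{lemma}[Real energies]\label{lem:real}
For $E\in\mathcal I'$ and all $x>0$, one has $x\mathcal W(E,u,x)\leq C(1+u^2)^{-2/3}$. In the limit of Lemma~\ref{lem:complex}, with $x\to x_0\in(0,\infty]$ and $u\neq0$ fixed, $x\mathcal W$ converges to a value that depends only on $E_*$, $\varepsilon$, $u$, and $x_0$. For $\varepsilon=\pm\infty$, this value does not depend on the sign, and its integral over $u$ is $x_0F(x_0)$, read as $1/2$ if $x_0=\infty$.
\end{lemma}

\begin{lemma}[Band edges]\label{lem:edge}
For small $g$ and $\sigma$, the eigenvalues outside $\mathcal I'$ contribute $Q_b+O(g^4\sigma+\sigma^4)$ to $Q_d$.
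\end{lemma}

\section{Analytical results}
\label{sec:results}

\subsection{Return probability in one dimension}

\begin{theorem}\label{th:Q}
Let $\sigma\to0$, with $E_d\in\mathcal I$ and $g>0$ allowed to depend on $\sigma$.

(a) If $(|E_d|+g^2)/\sigma^2\to\infty$, then
\begin{equation}
Q_d=\big[F(g^2\xi/v^2)+Q_b\big]\,[1+o(1)].
\label{eq:main}
\end{equation}
In particular, at fixed $E_d\neq0$ the relative error vanishes uniformly over all $g>0$.

(b) If $E_d/\sigma^2\to\varepsilon\in\mathbb R$ and $x\to x_0\in(0,\infty)$, then $Q_d$ tends to a limit $F_*(x_0,\varepsilon)$ that does not depend on $p$. It satisfies $2xF_*(x,\varepsilon)\to1$ as $x\to\infty$, and $F_*(x,\varepsilon)\to F(x)$ as $|\varepsilon|\to\infty$.
\end{theorem}

\begin{proof}
(a) It suffices to consider subsequences along which $E_d$, $g$, $x$, and $E_d/g^2$ have limits, possibly infinite.

Suppose first that $g$ has a finite positive limit. For any sequence of disorder realizations, $H$ converges in norm to a clean Hamiltonian. The weights of the two isolated eigenvalues converge. The rest of $\mu_d$ converges weakly to a measure without atoms, so its largest atom vanishes. Hence $Q_d$ and $Q_b$ have the same positive limit, while $F\to0$. If $g\to\infty$, then $H/g$ converges in norm to $|d\rangle\langle0|+|0\rangle\langle d|$, and both $Q_d$ and $Q_b$ tend to $1/2$.

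Suppose now that $g\to0$. We have $F\geq c\min(1,\sigma^2/g^2)$ and $Q_b\geq cg^8$. Since
\[
\sigma^2/g^2+g^8\geq(\sigma^2/g^2)^{2/5}(g^8)^{3/5}=g^4\sigma^{4/5},
\]
the error in Lemma~\ref{lem:edge} is $o(F+Q_b)$. It remains to evaluate the part $Q'$ of Eq.~(\ref{eq:exact}) in which $E(u)=E_d+g^2/u$ lies in $\mathcal I'$.

For each $u\neq0$, $E(u)$ has the same limit as $E_d$. For all $u\neq0$ but at most one, $|E(u)|/\sigma^2\to\infty$. If $x$ has a nonzero limit, Lemma~\ref{lem:real} and dominated convergence give $Q'/F(x)\to1$. If $x\to0$, we use that $\mathcal W$ decreases in its last argument. Lemma~\ref{lem:real} then gives $\liminf Q_d\geq F(x_0)$ for every $x_0>0$, so $Q_d\to1$ as required.

(b) Now $E(u)\to0$ and $E(u)/\sigma^2\to\varepsilon+x_0/(2u)$. Lemmas~\ref{lem:real} and \ref{lem:edge} and dominated convergence give the limit $F_*$. For its asymptotics, take a sequence $(x_n,\varepsilon_n)$ of either kind in the statement. Choose $\sigma_n\to0$ so fast that $Q_d-F_*(x_n,\varepsilon_n)$ and $Q_b$ are $o(F(x_n))$, and apply (a).
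\end{proof}

Part (b) at $E_d=0$ proves the one-parameter scaling proposed in Ref.~\cite{VBG} at the band center. For every $E_d\in\mathcal I$, including zero, part (a) gives
\begin{equation}
Q_d\simeq\frac{v^2}{2g^2\xi}+Bg^8\qquad(\sigma\ll g\ll1).
\label{eq:tail}
\end{equation}
The law $Q_d\simeq v^2/(2g^2\xi)$ therefore holds for $\sigma\ll g\ll\sigma^{1/5}$. It ends at a minimum,
\begin{equation}
g_{\min}\simeq\Big(\frac{\sigma^2}{16B}\Big)^{1/10},\qquad
Q_{\min}\simeq\frac{5\sigma^2}{16g_{\min}^2}\propto\sigma^{8/5}.
\label{eq:min}
\end{equation}

\subsection{Occupation at finite time}

\begin{theorem}\label{th:P}
Let $\sigma\to0$ at fixed $x\in(0,\infty)$, with $E_d\in\mathcal I$ and $|E_d|/\sigma^2\to\infty$. Evaluate $v$ and $\xi$ at $E_d$, and set $\Gamma=2g^2/v$. Uniformly for $\tau=vt/\xi$ in bounded subsets of $[0,\infty)$,
\begin{equation}
P(t)=1-\Gamma\int_0^tds\;e^{-\Gamma s-g^2s^2/\xi}+o(1).
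\label{eq:P}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:complex}, $\Lambda(E_d+v\gamma\zeta)/v$ converges in law to $\frac12[\Phi_L(\zeta/2)+\Phi_R(\zeta/2)]$, with two independent copies of $\Phi$. Rescaling $y$ in Eq.~(\ref{eq:campbell}) shows that this function has the law of $\Phi(\zeta)$. Since $-1/\Phi$ has that law as well, Eq.~(\ref{eq:G}) multiplied by $v\gamma$ converges in law to $1/[\zeta+x\Phi(\zeta)]$.

This limit is the Green's function of a probability measure, because $\Phi(i\eta)/\eta\to0$ as $\eta\to\infty$. The rescaled $\mu_d$ thus converges in law for the weak topology, and $P$ converges locally uniformly to a continuous function $P_0(\tau)$. Plancherel's theorem and translation invariance give
\[
2\eta\int_0^\infty e^{-2\eta\tau}P_0(\tau)\,d\tau
=\frac\eta\pi\,\E\int\frac{dy}{|y+i\eta+x\Phi(i\eta)|^2}
=\E\,\frac1{1+x\im\Phi(i\eta)/\eta}.
\]
We insert Eq.~(\ref{eq:onepoint}) and substitute $\sqrt{\eta^2+s}=\eta+x\tau$. The right-hand side becomes
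\[
\int_0^\infty\frac{ds}x\,e^{-s/x+2\eta-2\sqrt{\eta^2+s}}
=\int_0^\infty(2\eta+2x\tau)\,e^{-2\eta\tau-2x\tau-x\tau^2}d\tau
=1-2x\int_0^\infty e^{-2\eta\tau-2x\tau-x\tau^2}d\tau .
\]
By uniqueness of the Laplace transform, $P_0(\tau)=1-2x\int_0^\tau e^{-2xs-xs^2}ds$. This is Eq.~(\ref{eq:P}), since $2x\tau=\Gamma t$ and $x\tau^2=g^2t^2/\xi$.
\end{proof}

Localization thus multiplies the golden-rule outflow by a Gaussian in time. Equivalently,
\begin{equation}
P_0(\tau)=F(x)+\sqrt{\pi x}\,e^x\erfc\big[\sqrt x\,(1+\tau)\big].
\end{equation}
The plateau agrees with Theorem~\ref{th:Q}, in which the two limits are taken in the opposite order.

\subsection{Lattices of any dimension}

On $\mathbb Z^D$, the initial drop of $Q_d$ can be bounded by counting resonances, an idea used for finite baths in Ref.~\cite{CC}. The eigenvalues $E_\alpha$ of $H_0$ are almost surely simple \cite{JL}. Let $\psi_\alpha$ be the normalized eigenfunctions and $\mathrm{IPR}_\alpha=\sum_{\mathbf r}|\psi_\alpha(\mathbf r)|^4$.

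\begin{theorem}\label{th:D}
For any $D$, any $\sigma>0$, and any continuous $\chi\geq0$ of compact support,
\begin{equation}
\liminf_{g\to0}\frac1g\int\chi(E_d)\,(1-Q_d)\,dE_d\;\geq\;
\pi\,\E\sum_\alpha\chi(E_\alpha)\,|\psi_\alpha(\mathbf 0)|^2\,\mathrm{IPR}_\alpha^{-1/2}.
\label{eq:D}
\end{equation}
\end{theorem}

\begin{proof}
Fix a realization, and set $a=|\psi_\alpha(\mathbf 0)|$ and $E_d=E_\alpha+gy$. As $g\to0$, $g\langle\mathbf 0|(E_\alpha+g\zeta-H_0)^{-1}|\mathbf 0\rangle\to a^2/\zeta$. The spectral measure of $(H-E_\alpha)/g$ in $|d\rangle$ therefore tends to that of two levels with detuning $y$ and coupling $a$.

The sum of squared atoms is upper semicontinuous under weak convergence. Its deficit from one is thus asymptotically at least $2a^2/(y^2+4a^2)$, whose integral over $y$ is $\pi a$. Finitely many windows of bounded $y$ are disjoint at small $g$. By Fatou's lemma, the left-hand side of Eq.~(\ref{eq:D}) is then at least $\pi\E\sum_\alpha\chi(E_\alpha)|\psi_\alpha(\mathbf 0)|$.

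Insert $1=\sum_{\mathbf r}|\psi_\alpha(\mathbf r)|^2$ and translate each term by $-\mathbf r$. This replaces $|\psi_\alpha(\mathbf 0)|$ by $|\psi_\alpha(\mathbf 0)|^2\|\psi_\alpha\|_1$. H\"older's inequality gives $\|\psi_\alpha\|_1\geq\mathrm{IPR}_\alpha^{-1/2}$.
\end{proof}

In two dimensions, the length $\xi_\alpha$ of Ref.~\cite{VBG} is defined by $\mathrm{IPR}_\alpha^{-1/2}=\sqrt{2\pi}\,\xi_\alpha$. In a localized energy range, the energy-averaged initial slope is therefore at least $\pi\sqrt{2\pi}$ times the density of states times the mean of $\xi_\alpha$. A function of $g^2\xi$ with a finite slope in $g$ would give a slope proportional to $\sqrt\xi$. The bound points to $g^2\xi^2$ as the two-dimensional variable, although it does not determine $Q_d$ at finite coupling.

\section{Discussion and consequences for experiments}
\label{sec:discussion}

Equation~(\ref{eq:main}) confirms the additive form of the interpolation in Ref.~\cite{VBG} and corrects its first term. If the half-length of the box is set to $\xi/2$, so that the tails agree, the box model gives $(1-e^{-2x})/(2x)$. This equals $0.43$ at $x=1$, whereas $F(1)=0.24$. The box model also starts quadratically in $g$, while $F$ starts linearly. The minimum, found near $g=V$ for the disorder strengths of Ref.~\cite{VBG}, scales as $V^{1/5}$ at weak disorder.

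The functional form of $F$ was found by Kohler \emph{et al.}\ \cite{Kohler} for a Poisson background. Lemma~\ref{lem:complex} explains why it occurs here: seen from one site, the levels of the chain and their weights become a Poisson process. The weights are not those of Gaussian couplings, and the dynamics differ. The mean occupation in Ref.~\cite{Kohler} passes through a minimum and revives, whereas Eq.~(\ref{eq:P}) is monotonic.

For the cold-atom setups proposed in Ref.~\cite{VBG}, these results calibrate the probe without a fitting parameter. Away from the band center, $\xi\simeq(v/g)^2F^{-1}(Q_d)$ as long as $x$ is not small and $g\ll g_{\min}$. Equation~(\ref{eq:P}) allows the same measurement before the plateau is reached.

Two cautions apply. First, $x=2g^2/\sigma^2$ does not depend on $E_d$, so the energy dependence of the inferred length comes entirely from $v$. Second, the tail (\ref{eq:tail}) at $E_d=0$ measures the length defined in Eq.~(\ref{eq:scales}), not the anomalous band-center length. In that regime the impurity line, of width $g^2$, is much broader than the anomaly, of width $\sigma^2$.

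\section{Conclusions}
\label{sec:conclusions}

We have obtained the return probability of an impurity coupled to a weakly disordered chain, uniformly in the coupling, together with the decay law of its mean occupation. The approximate relation $Q_d\propto1/(g^2\xi)$ becomes an asymptotically exact law, with prefactor $v^2/2$ and range $\sigma\ll g\ll\sigma^{1/5}$.

The proof gives no rate of convergence in $\sigma$, and we have no closed form for the band-center function $F_*$. The full crossover in two dimensions also remains open.

\appendix

\section{Bounds on the half-chain Green's function}
\label{app:bounds}

In this appendix $E$ is real, $V$ denotes one site potential independent of $m$, and $\E_V$ is the average over $V$ alone. Adding a site maps $(m,m')$ to a pair with the same law,
\begin{equation}
\tilde m=T(m-V),\qquad \tilde m'=T'(m-V)\,(1+m'),\qquad T(y)=-\frac1{E+y}.
\label{eq:rec}
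\end{equation}
The polynomial $q(y)=y^2+Ey+1$ satisfies
\begin{equation}
q\geq q_0=v^2/4,\qquad q(Ty)=T'(y)\,q(y),\qquad \E_Vq(y-V)=q(y)+\sigma^2 .
\label{eq:q}
\end{equation}

\subsection{Moments}

Let $\rho=1/(1+m')$ and $Z=q(m)/m'$. Then $\tilde Z=q(m-V)\rho$, which is bounded because $m'\geq m^2$. Also $q\rho=Z(1-\rho)$. The equality $\E\tilde Z=\E Z$ therefore reads $\E Z\rho=\sigma^2\E\rho$. Since $Z\geq q_0\rho$, the Cauchy--Schwarz inequality gives
\begin{equation}
\E\rho\leq\sigma^2/q_0,\qquad \E\rho^2\leq\sigma^4/q_0^2 .
\label{eq:rho}
\end{equation}

For $E\in\mathcal I'$, expanding the square gives $\E_Vq(m-V)^2\leq(1+C\sigma^2)q(m)^2$. Hence $\E Z^2\leq(1+C\sigma^2)\E Z^2(1-\rho)$, so that $\E Z^2\rho\leq C\sigma^2\E Z^2$.

Because $1/m'\leq Z/q_0$ is bounded, the ratios between $Z$, $q(m)\rho$, and $\tilde Z$ lie between two positive constants. By Eq.~(\ref{eq:rec}), at least one of $|m|$ and $|\tilde m|$ is at most $4$. It follows that $Z^3\leq C(Z^2\rho+\tilde Z^2\tilde\rho)$. Thus $\E Z^3\leq C\sigma^2\E Z^2$, and by H\"older's inequality
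\begin{equation}
(\E Z^3)^{1/3}\leq C\sigma^2\qquad(E\in\mathcal I').
\label{eq:Z}
\end{equation}

\subsection{Densities}

We estimate the stationary densities in Fourier space, where their weak-disorder limit was also studied in Ref.~\cite{CK}. Let $f$ be the density of $m$. The density of $m-V$ is the continuous function $f_1(y)=\E_Vf(y+V)$, bounded by $\|p\|_\infty/\sigma$.

Equation~(\ref{eq:rec}) gives $f(Ty)T'(y)=f_1(y)$, and so $f(m)\leq\|f_1\|_\infty/m^2$. As $V$ is bounded, $qf_1\leq C\|f_1\|_\infty$. Since $(qf)\circ T=qf_1$, we obtain
\begin{equation}
qf,\ qf_1\leq C\|f_1\|_\infty .
\label{eq:qf}
\end{equation}
In particular, the integrals below are finite.

For real $\beta$, let $f^\beta$ and $f_0^\beta$ be the densities of $m$ weighted by $(1+m')^{i\beta}$ and $(m')^{i\beta}$, respectively. Both are bounded in modulus by $f$. Equation~(\ref{eq:rec}) gives $|f_0^\beta(Ty)|\,T'(y)=|\E_Vf^\beta(y+V)|$. With Eq.~(\ref{eq:q}),
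\[
\int q\,|\E_Vf^\beta(y+V)|^2dy=\int q|f_0^\beta|^2,\qquad
\int q\,\E_V|f^\beta(y+V)|^2dy=\int(q+\sigma^2)|f^\beta|^2 .
\]
The difference of the left-hand sides is the integral of $q$ times a variance. We bound $q$ below by $q_0$ and apply Plancherel's theorem, with $\hat f(t)=\int e^{itm}f\,dm$. Since $1-|\hat p(t)|^2\geq c\min(t^2,1)$, we find
\begin{equation}
cq_0\sigma^2\int\min(t^2,\sigma^{-2})\,|\hat f^\beta|^2dt
\leq\sigma^2\int|f^\beta|^2+\int q\big(|f^\beta|^2-|f_0^\beta|^2\big).
\label{eq:energy}
\end{equation}

Take first $\beta=0$ and $q_0\geq\sigma$. The last term vanishes, and
$\int\min(t^2,\sigma^{-2})|\hat f|^2\leq\frac12t_0^2\int|\hat f|^2$ with $t_0=C/\sqrt{q_0}\leq1/\sigma$.
At most half of $\int|\hat f|^2$ can then come from $|t|>t_0$. As $|\hat f|\leq1$, this gives $\int|\hat f|^2\leq4t_0$. By the Cauchy--Schwarz inequality,
\begin{equation}
2\pi\|f_1\|_\infty\leq\int|\hat p(\sigma t)\hat f(t)|\,dt
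\leq2t_0+(2t_0^3)^{1/2}\Big(\frac2{t_0}+\sigma\|\hat p\|_2^2\Big)^{1/2}\leq\frac C{\sqrt{q_0}} .
\label{eq:f1}
\end{equation}

Next let $E\in\mathcal I'$ and $\beta$ be arbitrary. Then $qf\leq C$, and $\|f^\beta-f_0^\beta\|_1\leq|\beta|\,\E(1/m')\leq C|\beta|\sigma^2$ by Eq.~(\ref{eq:Z}). The right-hand side of Eq.~(\ref{eq:energy}) is therefore at most $C(1+|\beta|)\sigma^2$.

Finally, let $f^\Psi$ be the density of $m$ weighted by $\Psi(s)$, where $s=\gamma(1+m')$ and $\Psi$ is smooth with compact support in $(0,\infty)$. Such a $\Psi$ is a superposition of the powers $s^{i\beta}$ with rapidly decreasing coefficients. Minkowski's inequality gives
\begin{equation}
\int\min(t^2,\sigma^{-2})\,|\hat f^\Psi(t)|^2dt\leq C_\Psi\qquad(E\in\mathcal I').
\label{eq:compact}
\end{equation}

\section{Limit at complex energies}

We prove Lemma~\ref{lem:complex}. The moment method follows the approach of Ref.~\cite{Berezinskii}. The gamma process was suggested by the Dirichlet-distributed spectral weights of the circular ensembles \cite{KN}.

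\subsection{Stationary equation}

Fix distinct points $\zeta_1,\dots,\zeta_n$ in the upper half plane. Write $\Phi_j=\Phi_\sigma(\zeta_j)$, $\zeta_{n+j}=\bar\zeta_j$, $\Phi_{n+j}=\bar\Phi_j$, and $\partial_j=\partial/\partial\Phi_j$. With sums running from $1$ to $2n$, define
\[
K=\tfrac12\sum(1+\Phi_j^2)\partial_j,\quad X=\tfrac12\sum(1-\Phi_j^2)\partial_j,\quad
Y=\sum\Phi_j\partial_j,\quad \mathcal D=\tfrac12\sum\zeta_j(1+\Phi_j^2)\partial_j .
\]
We also use the disk coordinates $r_j=(\Phi_j-i)/(\Phi_j+i)$, $j\leq n$. The field $K$ generates the common rotation of the $r_j$, under which $(X,Y)$ turns as a vector. The flow of $\mathcal D$ is $\dot r_j=i\zeta_jr_j$.

Adding a site first shifts $\Phi_j$ by $4\gamma\zeta_j-2V/v$, whose random part has variance $8\gamma$. It then multiplies each $r_j$ by $e^{2ik}$. Let $\phi$ be a monomial in the $r_j$ and $\bar r_j$ of charge $l$, meaning $K\phi=il\phi$. Its derivatives with respect to the $\Phi_j$ are bounded. Stationarity and Taylor's formula give
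\begin{equation}
(e^{-2ikl}-1)\,\E\phi=4\gamma\,\E\Big[\sum\zeta_j\partial_j\phi+(K+X)^2\phi\Big]+O(\sigma^3).
\label{eq:moment}
\end{equation}

Pass to a subsequence along which the law of $(r_j)$ converges on the closed polydisk and every $|e^{2ikl}-1|/\gamma$ converges in $[0,\infty]$. The integers $l$ with a finite limit form a group $b\mathbb Z$. Here $b\neq1$, and $b=2$ exactly when $\varepsilon$ is finite. If $b>0$, we may assume $2k=2\pi a/b+4\gamma\omega+o(\gamma)$ with $a$ an integer. For $b=2$ this gives $\omega=2\varepsilon$. If $b=0$, we set $\omega=0$.

By Eq.~(\ref{eq:moment}), all moments with charge outside $b\mathbb Z$ vanish in the limit. The operator in that equation changes the charge by at most two. The limiting law therefore satisfies $\E(\mathcal L+\omega K)\phi=0$ for all polynomials $\phi$, where
\begin{equation}
\mathcal L=\begin{cases}
\mathcal D+K^2+\frac12(X^2+Y^2), & b\neq2,\\
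\mathcal D+K^2+X^2, & b=2 .
\end{cases}
\label{eq:L}
\end{equation}

\subsection{Uniqueness}

The operator $\mathcal L+\omega K$ generates a Stratonovich diffusion with smooth coefficients on the closed polydisk. By Echeverr\'ia's theorem \cite{EK}, a probability law that annihilates such a generator on a dense algebra is the marginal of a stationary solution.

The fields $K$, $X$, and $Y$ generate isometries of the hyperbolic disk. The drift $\mathcal D$ moves boundary points inside at once. In the interior, it contracts the hyperbolic line element of $r_j$ at the rate $\im\zeta_j\,(1+|r_j|^2)/(1-|r_j|^2)\geq\im\zeta_j$. Two solutions driven by the same noise therefore merge. The stationary law is thus unique and is carried by the open polydisk.

\subsection{Identification of the limit}

For $b\neq2$, we have $\mathcal L=\frac32K^2+\mathcal D-\frac14\sum_{jk}(\Phi_j-\Phi_k)^2\partial_j\partial_k$. We now take $\Phi_j=\Phi(\zeta_j)$ and check that this law annihilates both $K$ and $\mathcal L-\frac32K^2$.

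All moments of $\Phi_j$ are finite. By Fourier inversion and a cutoff, it suffices to test on plane waves $\phi=e^{-\sum a_j\Phi_j}$ with $a_{n+j}=-\bar a_j\neq0$. With the notation $\langle\cdot\rangle=\E[\,\cdot\,\phi]/\E\phi$, the two required identities are
\begin{equation}
\Big\langle\sum a_j(1+\Phi_j^2)\Big\rangle=0,\qquad
\Big\langle\sum a_j\zeta_j(1+\Phi_j^2)+\tfrac12\sum a_ja_k(\Phi_j-\Phi_k)^2\Big\rangle=0 .
\label{eq:two}
\end{equation}

The function $U$ is now imaginary on the real axis. Let $h=1/(1+U)$. Differentiating Eq.~(\ref{eq:campbell}) gives the means and covariances for $\langle\cdot\rangle$,
\[
M_j=\frac1\pi\int\frac{h\,dy}{y-\zeta_j},\qquad
C_{jk}=\frac1\pi\int\frac{h^2\,dy}{(y-\zeta_j)(y-\zeta_k)} .
\]
Write the rational function $h$ as $1+h_++h_-$, where $h_\pm\sim\kappa_\pm/y$ is analytic in the upper or lower half plane, respectively. Then $M_j=\pm i[1+2h_\pm(\zeta_j)]$ for $\pm\im\zeta_j>0$. Since $h(\zeta_j)=0$, we get $1+M_j^2=4h_+(\zeta_j)h_-(\zeta_j)$ in both cases.

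The function $4h_+h_-/h$ has poles only at the $\zeta_j$, with residues $a_j(1+M_j^2)$. It behaves as $4\kappa_+\kappa_-/y^2$ at infinity. Hence
\[
\sum a_j(1+M_j^2)=0,\qquad \sum a_j\zeta_j(1+M_j^2)=4\kappa_+\kappa_- .
\]
Using $h'=-h^2U'$ and $hU=1-h$, and integrating by parts, we also have
\[
\sum a_jC_{jj}=\frac1\pi\int h'=0,\qquad
\sum a_j\zeta_jC_{jj}=\frac1\pi\int(yh'-h+h^2)=\frac1\pi\int(1-h)^2\equiv I .
\]
This proves the first identity. It also shows that the first sum in the second identity has average $4\kappa_+\kappa_-+I$.

For the double sum, note that $\sum a_j=-(\kappa_++\kappa_-)$, $\sum a_jM_j=\pi^{-1}\int(1-h)=i(\kappa_+-\kappa_-)$, and $\sum a_ja_kC_{jk}=I$. By the first identity, its average is
\[
\Big(\sum a_j\Big)\Big\langle\sum a_j\Phi_j^2\Big\rangle-\Big\langle\Big(\sum a_j\Phi_j\Big)^2\Big\rangle
=-(\kappa_++\kappa_-)^2+(\kappa_+-\kappa_-)^2-I=-4\kappa_+\kappa_--I .
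\]
This proves Eq.~(\ref{eq:two}).

The law of $\Phi$ is therefore the stationary law for every $\omega$ when $b\neq2$. It is rotation invariant, and the rotation $r\to-r$ is $\Phi\to-1/\Phi$. When $b=2$, the stationary law depends only on $\omega=2\varepsilon$. In both cases all subsequences have the same limit. The functions $r(\zeta)$ are analytic and bounded, so Montel's theorem upgrades convergence at finitely many points to locally uniform convergence in law.

\section{Limit at real energies}

We prove Lemma~\ref{lem:real}. Averaging over $V_0$ and the right half chain replaces $\delta(\Lambda-u)$ by $f_1(u-E-m_L)$, and the same holds with the two sides exchanged.

\subsection{Uniform bound}

When $\Lambda=u$, we have $u^2\leq C[q(m_L)+q(m_R)]$, and so $u^2/\Lambda'\leq C(Z_L+Z_R)$. H\"older's inequality and Eq.~(\ref{eq:Z}) give
\[
x\mathcal W\leq C\sigma^{-2}\,\E\big[Z_Lf_1(u-E-m_L)\big]
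\leq C\big[\E f_1(u-E-m_L)^{3/2}\big]^{2/3}\leq C(1+u^2)^{-2/3}.
\]
The last step uses $f(y),f_1(y)\leq C/(1+y^2)$, from Eqs.~(\ref{eq:qf}) and (\ref{eq:f1}).

\subsection{Approach to the real axis}

At $z=E+i\delta$, adding a site gives $\im\tilde m=|\tilde m|^2(\delta+\im m)$. Hence $\E\ln(1+\delta/\im m)=-2\E\ln|m|$. The Thouless formula \cite{CL} states that $-\E\ln|m(z)|=\int\ln|E'-z|\,N(E')\,dE'$, where $N$ is the density of states.

By spectral averaging, $N(E')=\E\,\delta(\Lambda(E'))\leq\|f_1\|_\infty$. By Eq.~(\ref{eq:f1}), this is bounded near $\mathcal I'$ uniformly in $\sigma$. Subtracting the monotone limit $\delta\downarrow0$ gives
\begin{equation}
\E\Big[\ln\Big(1+\frac\delta{\im m(z)}\Big)-\ln\Big(1+\frac1{m'(E)}\Big)\Big]
=\int\ln\Big[1+\frac{\delta^2}{(E-E')^2}\Big]N(E')\,dE'\leq C\delta .
\label{eq:thouless}
\end{equation}
The quantity averaged on the left is nonnegative.

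The variables $\Phi_\sigma(0)$ and $1/\Phi_\sigma'(0)=1/(4\gamma m')$ are tight, by Appendix~\ref{app:bounds}. Let $(\Phi_*,A_0,A_1)$ be a joint subsequential limit in law of $\big(\Phi_\sigma,\Phi_\sigma(0),1/\Phi_\sigma'(0)\big)$. Set $\delta=2v\gamma\eta$ in Eq.~(\ref{eq:thouless}) and divide by $4\gamma$. Fatou's lemma gives
\[
\E\,\big|\eta/\im\Phi_*(i\eta)-A_1\big|\leq C\eta ,
\]
so $A_1=1/\Phi_*'(0)$. The spectral representation gives $|\Phi_\sigma(i\eta)-\Phi_\sigma(0)|\leq\eta\Phi_\sigma'(0)$. Therefore $A_0=\Phi_*(0)$ whenever $A_1>0$.

\subsection{Convergence at fixed $u$}

Since $\Psi$ has compact support, it follows that $\hat f^\Psi(t)$ converges for every $t$. The limit is determined by $E_*$ and by the law in Lemma~\ref{lem:complex}. By Eq.~(\ref{eq:compact}) and $|\hat f^\Psi|\leq\|\Psi\|_\infty$, the convergence also holds in $L^2$. Consequently,
\[
\E\big[\delta(\Lambda-u)\Psi_1(s_L)\Psi_2(s_R)\big]
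=\int\frac{dt}{2\pi}\,\hat f^{\Psi_1}(t)\,\hat f^{\Psi_2}(t)\,\hat p(-\sigma t)\,e^{it(E-u)}
\]
converges at every $u$ to the continuous weighted density of the limiting $\Lambda$. The total masses $\E\,\delta(\Lambda-u)$ are bounded. The convergence thus extends to all continuous functions of $(s_L,s_R)$ with compact support in $(0,\infty)^2$.

The function needed for $x\mathcal W$ is $xu^2/[u^2+xv^2(s_L+s_R-\gamma)]$. It converges uniformly on compact sets and is at most $u^2/[v^2\max(s_L,s_R)]$. For small $\theta$, the region $s_L>1/\theta$ therefore contributes at most $Cu^2\theta$. The region $s_L<\theta$ contributes at most $Cu^2\theta\,\E s_L^{-2}\leq Cu^2\theta$, by Eq.~(\ref{eq:rho}). The same holds for $s_R$. This proves the convergence of $x\mathcal W$.

For $\varepsilon=\pm\infty$, let $\eta\to0$ in Eq.~(\ref{eq:onepoint}):
\[
\E\,e^{-s\Phi'(0)+ia\Phi(0)}=e^{-2\sqrt{s+a^2/4}} .
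\]
Hence $\Phi'(0)$ is finite and, given $\Phi'(0)$, the value $\Phi(0)$ is a centered Gaussian of variance $\Phi'(0)/2$. The limits of $\Lambda$ and $\gamma\Lambda'$ are $\frac v2[\Phi_L(0)+\Phi_R(0)]$ and $S=\frac14[\Phi_L'(0)+\Phi_R'(0)]$. In the limit, $n=\Lambda/(v\sqrt S)$ is therefore Gaussian with variance $1/2$. The integral over $u$ of the limit of $x\mathcal W$ is $\E[x_0n^2/(n^2+x_0)]=x_0F(x_0)$.

\section{Contribution of the band edges}

We prove Lemma~\ref{lem:edge}. Consider first the energies outside $\mathcal I'$ with $q_0\geq\sigma$. There $|E-E_d|\geq c$. Equations~(\ref{eq:exact}), (\ref{eq:rho}), and (\ref{eq:f1}) bound their contribution by
\[
\int dE\,\frac{g^4}{(E-E_d)^4}\,\|f_1\|_\infty\,\E\rho
\leq Cg^4\sigma^2\int_{q_0\geq\sigma}\frac{dE}{q_0^{3/2}}\leq Cg^4\sigma^{3/2}.
\]

Let $\lambda$ be a fixed multiple of $\sigma$ with $\lambda\geq2\sigma$ and $\lambda\geq\sup_n|V_n|$. The remaining energies satisfy $|E|>2-\lambda$. We treat the upper edge for each realization separately. The lower edge is analogous.

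Let $H^c$ be the Hamiltonian with the impurity but without disorder. Set $\Delta=E_+-2$ and $R(z)=\|(H^c-z)^{-1}|d\rangle\|$. The clean spectral density in the band is $\pi^{-1}g^2v/[(E-E_d)^2v^2+g^4]$, which is at most $Cg^2/v$ outside $\mathcal I'$. For $\re z\geq2$ and $|z-2|\leq1$, this implies
\begin{equation}
R(z)^2\leq C\big(1+g^2|z-2|^{-3/2}\big)+w_+/|z-E_+|^2 .
\label{eq:R}
\end{equation}
If $z$ is at distance at least $2\lambda$ from the spectrum of $H^c$, the resolvent identity gives $\|(H-z)^{-1}|d\rangle\|\leq2R(z)$. The impurity Green's functions of $H$ and $H^c$ then differ by at most $2\lambda R(z)^2$.

Take $z=2+9i\lambda$. Since $w_+$ and $\Delta$ are of order $g^4$, we have $\lambda^2w_+/(\Delta^2+\lambda^2)\leq C\min(g^4,\sigma)\leq Cg^2\sigma^{1/2}$. Therefore
\[
\mu_d([2-9\lambda,2+9\lambda])\leq C\lambda^2R(z)^2\leq C(\sigma^2+g^2\sigma^{1/2}).
\]
The atoms in this interval contribute $O(\sigma^4+g^4\sigma)$ to $Q_d$.

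If $\Delta\leq8\lambda$, then $H$ has no spectrum above this interval, and $w_+^2=O(g^4\sigma)$ is itself within the stated error.

If $\Delta>8\lambda$, the spectrum above $2+\lambda$ consists of one simple eigenvalue within $\lambda$ of $E_+$. We obtain its weight $w$ by integrating the Green's function over the circle $|z-E_+|=\Delta/2$. Equation~(\ref{eq:R}) gives
\[
|w-w_+|\leq C\lambda\big(\Delta+g^2\Delta^{-1/2}+w_+/\Delta\big)\leq C\sigma .
\]
In this case $\sigma\leq Cg^4$, so $w^2=w_+^2+O(g^4\sigma)$. Adding the two edges proves the lemma.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{VBG} A.-M. Visuri, C. Berthod, and T. Giamarchi, \emph{Impurity coupled to a lattice with disorder}, arXiv:1807.07744.
\bibitem{Lorenzo} S. Lorenzo, F. Lombardo, F. Ciccarello, and G. M. Palma, \emph{Quantum non-Markovianity induced by Anderson localization}, arXiv:1609.04158.
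\bibitem{Monteiro} M. O. Monteiro, N. K. Bernardes, E. M. Broni, F. A. B. F. de Moura, and G. M. A. Almeida, \emph{Non-Markovian to Markovian decay in structured environments with correlated disorder}, arXiv:2411.14304.
\bibitem{Kohler} H. Kohler, H.-J. Sommers, S. {\AA}berg, and T. Guhr, \emph{Exact fidelity and full fidelity statistics in regular and chaotic surroundings}, arXiv:0912.3180; H. Kohler, H.-J. Sommers, and S. {\AA}berg, \emph{Survival probability of a doorway state in regular and chaotic environments}, arXiv:0912.3174.
\bibitem{Berezinskii} V. L. Berezinskii, Sov. Phys. JETP \textbf{38}, 620 (1974).
\bibitem{AP} B. L. Altshuler and V. N. Prigodin, Sov. Phys. JETP \textbf{68}, 198 (1989).
\bibitem{CT} A. Comtet and C. Texier, J. Phys. A \textbf{30}, 8017 (1997).
\bibitem{Fyodorov} Y. V. Fyodorov, \emph{Reflection resonances in the one-dimensional Anderson localization: finite-length statistics, Wigner time delay, and boundary eigenfunctions}, arXiv:2608.15562.
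\bibitem{KVV} E. Kritchevski, B. Valk\'o, and B. Vir\'ag, Commun. Math. Phys. \textbf{314}, 775 (2012).
\bibitem{KW} M. Kappus and F. Wegner, Z. Phys. B \textbf{45}, 15 (1981); B. Derrida and E. Gardner, J. Phys. (Paris) \textbf{45}, 1283 (1984).
\bibitem{CL} R. Carmona and J. Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators} (Birkh\"auser, Boston, 1990).
\bibitem{SW} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\bibitem{CC} P. J. D. Crowley and A. Chandran, SciPost Phys. \textbf{12}, 103 (2022).
\bibitem{JL} V. Jak\v{s}i\'c and Y. Last, Duke Math. J. \textbf{133}, 185 (2006).
\bibitem{CK} M. Campanino and A. Klein, Commun. Math. Phys. \textbf{130}, 441 (1990).
\bibitem{KN} R. Killip and I. Nenciu, Int. Math. Res. Not. \textbf{2004}, 2665 (2004).
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence} (Wiley, New York, 1986), Chap.~4, Theorem~9.17.
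\end{thebibliography}

\end{document}
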